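\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Super-Natural Supersymmetry with Running Couplings:\\[2mm]
M-Theory Inspired NMSSM with Vector-Like Particles}

\vspace{1cm}
{\bf Abstract}
\end{center}

Super-natural supersymmetry (SUSY) is the proposal that the electroweak fine-tuning measure $\Delta$ is of order one whenever all masses come from one parameter $M_*$. Because the couplings run, this is true only if a further condition holds: the Higgs mass parameter, in units of $M_*^2$, must be stationary under a change of $M_*$. The M-theory inspired Next to Minimal Supersymmetric Standard Model (NMSSM) of Li, Raza and Wang violates this condition. Its five benchmark points have lower bounds on $\Delta$ from 6 to about 60, and their singlet soft masses do not obey the M-theory boundary condition. We repair both defects by coupling one vector-like ${\bf 5}+\overline{\bf 5}$ pair to the singlet. The effective $\mu$ term then acquires an anomalous scaling which can cancel the running of the Higgs soft mass. For dilaton dominant SUSY breaking with fully universal soft terms, we prove at leading-logarithmic order that solutions with $\Delta=1$, and even $\Delta=0$, exist for every value $0\le x\le 1/2$ of the M-theory parameter. We give a solution with an 8 TeV gluino, $\tan\beta\simeq 8$ and a new Yukawa coupling $y_D\simeq0.26$, where $\Delta$ would be about 200 without the cancellation. The vector-like doublets can supply the observed dark matter density thermally, with no dilution and no axino. As in the original proposal, $\Delta$ refers to the mass parameter, with the dimensionless couplings held fixed.

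\newpage

\section{Introduction}

Supersymmetry (SUSY) protects the electroweak (EW) scale, leads to gauge coupling unification, and offers candidates for dark matter (DM). However, the 125 GeV Higgs boson and the LHC searches point to colored sparticles with masses of several TeV. The resulting tension is usually expressed through the measure~\cite{EENZ,BG}
\begin{equation}
\Delta_{\rm EENZ}={\rm Max}_i\left|\frac{\partial\ln M_Z}{\partial\ln a_i}\right|~,
\end{equation}
where the $a_i$ are the fundamental parameters at the unification scale $M_{\rm GUT}$.

Super-natural SUSY~\cite{Leggett,Du} assumes that the dimensionless couplings are fixed by the underlying string theory, and that every mass parameter is a fixed multiple of one scale $M_*$. The only parameter varied in $\Delta_{\rm EENZ}$ is then $M_*$, and dimensional analysis suggests $M_Z\propto M_*$, so that $\Delta_{\rm EENZ}\simeq1$. Li, Raza and Wang~\cite{LRW} proposed the scale invariant Next to Minimal Supersymmetric Standard Model (NMSSM) as the model example. They took its soft terms from M-theory on $S^1/Z_2$, with either moduli dominant SUSY breaking (MDSB) or dilaton dominant SUSY breaking (DDSB). They inferred $\Delta_{\rm EENZ}\simeq1$ from the scaling argument. Their smallest relic density was $\Omega h^2\simeq0.2$, which called for dilution or an axino. The scaling argument has since been applied to other models~\cite{Hybrid}.

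On the other hand, the running couplings introduce a second scale. Barbieri and Strumia~\cite{BS} and Giudice and Rattazzi~\cite{GR} studied the Minimal Supersymmetric Standard Model (MSSM) with one overall soft scale. There $M_Z^2\propto M_*^2\ln(Q_c/M_*)$, where $Q_c$ is the scale at which the Higgs mass parameter changes sign. For heavy sparticles the logarithm is small, and $M_Z$ is very sensitive to $M_*$. Ref.~\cite{BS} also remarks that the coefficient of the logarithm has no cancellation in the popular models. We know of no single-scale model with multi-TeV sparticles and unified soft terms in which this sensitivity has been shown to be absent.

In this paper, we construct such a model. Our results are as follows.
\begin{itemize}
\item We turn the observation of Refs.~\cite{BS,GR} into a necessary and sufficient condition for super-naturalness, and show that the benchmark points of Ref.~\cite{LRW} fail it.
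\item We show that the condition can be met in the NMSSM with one vector-like ${\bf5}+\overline{\bf5}$ pair. In the DDSB scenario, with the M-theory boundary condition imposed on all the scalars including the singlet, we prove the existence of solutions with $\Delta_{\rm EENZ}=1$ and with $\Delta_{\rm EENZ}=0$. This is the main result.
\item The vector-like doublets needed for unification can give $\Omega h^2=0.12$ by ordinary freeze-out.
\end{itemize}
Vector-like quarks have long been used to drive the singlet mass squared negative~\cite{DN,GFM}, and right-handed neutrinos have been used for the same purpose in the constrained NMSSM~\cite{RHN}. Inert higgsinos as DM are familiar from $E_6$ models~\cite{HK}. What is new here is the use of the running singlet vacuum to cancel the dependence of $M_Z$ on $M_*$. All the calculations are analytic, apart from two elementary one-dimensional integrals.

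This paper is organized as follows. Section~\ref{sec:model} defines the model and solves its renormalization group equations (RGEs). Section~\ref{sec:sn} derives the condition for super-naturalness and lists the M-theory soft terms. Section~\ref{sec:inputs} fixes the inputs and approximations. Section~\ref{sec:results} contains the results, and Section~\ref{sec:concl} discusses their limits.

\section{The Constrained NMSSM with Vector-Like Particles}
\label{sec:model}

We add to the NMSSM~\cite{EHT} a pair of color triplets $D,\overline D$ with hypercharges $\mp1/3$ and a pair of doublets $H_u',H_d'$. Such fields are contained in the ${\bf27}$ of $E_6$. We take the new superfields to be even under matter parity. The superpotential is scale invariant,
\begin{equation}
W=W_{\rm Yukawa}+\lambda SH_uH_d+\frac{\kappa}{3}S^3+y_D\,SD\overline D
+\lambda'SH_u'H_d'+\lambda''SH_u'H_d~.
\label{eq:W}
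\end{equation}
The triplets can decay through a small coupling $\overline DQL$, which plays no other role. At $M_{\rm GUT}$ we impose a common gaugino mass $M\equiv M_{1/2}$, a common trilinear term $A_0$, and a common mass $m_0$ for every scalar, including $S$.

We work at small $\lambda,\kappa,\lambda',\lambda''$, with
\begin{equation}
\sigma\equiv\kappa\langle S\rangle~,\qquad \mu\equiv\lambda\langle S\rangle=\frac{\lambda}{\kappa}\,\sigma
\end{equation}
of order $M$. In this limit the singlet potential dominates the potential for $S$, and reads
\begin{equation}
\kappa^2V=m_S^2|\sigma|^2+\frac13\left(A_\kappa\sigma^3+{\rm h.c.}\right)+|\sigma|^4~.
\end{equation}
For $A_\kappa<0$ and $A_\kappa^2>9m_S^2$, its absolute minimum is at
\begin{equation}
2\sigma^2+A_\kappa\sigma+m_S^2=0~,\qquad
\sigma=\frac14\left(-A_\kappa+\sqrt{A_\kappa^2-8m_S^2}\right)~.
\label{eq:sigma}
\end{equation}
The singlino has mass $2\sigma$. The singlet scalar and pseudoscalar have squared masses $\sigma(4\sigma+A_\kappa)$ and $-3A_\kappa\sigma$.

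The Higgs doublets have the mass matrix
\begin{equation}
\begin{pmatrix}m_{H_u}^2+\mu^2&-\mu B\\-\mu B&m_{H_d}^2+\mu^2\end{pmatrix}~,\qquad B=A_\lambda+\sigma~,
\label{eq:matrix}
\end{equation}
where the sign of $\lambda$ is chosen so that $\mu B\ge0$. We denote its small eigenvalue by $m^2$, and the eigenvector by $(s_\beta,c_\beta)=(\sin\beta,\cos\beta)$. For heavy sparticles $m^2$ nearly vanishes. With $m_d^2\equiv m_{H_d}^2+\mu^2$ and $\xi\equiv\mu^2/m_d^2$, the critical condition $m^2=0$ is
\begin{equation}
\mu^2=-m_{H_u}^2+\xi B^2~,\qquad \cot\beta=\frac{\mu B}{m_d^2}~.
\label{eq:crit}
\end{equation}
If $m_{H_u}^2<0<m_{H_d}^2$, this is a quadratic equation for $\mu^2$ with exactly one positive root.

The one-loop RGEs~\cite{MV} can be solved in closed form when only the gauge couplings, $y_t$ and $y_D$ are kept. We follow the method of Ref.~\cite{ILM}. Let $\alpha_G=g_G^2/4\pi$ be the unified coupling, and define
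\begin{equation}
\tau=\frac{\alpha_G}{2\pi}\ln\frac{M_{\rm GUT}}{Q}~,\qquad
z_a=\frac{1}{1+b_a\tau}~,\qquad (b_1,b_2,b_3)=\left(\frac{38}{5},2,-2\right)~.
\end{equation}
Then $g_a^2=g_G^2z_a$ and $M_a=Mz_a$. A dot will mean $d/d\tau$.

For each of the two Yukawa couplings, let $Y=y^2/g_G^2$, let $\Sigma$ be the sum of the three soft squared masses at the vertex, and let $X=\Sigma+A^2$. The two couplings evolve independently:
\begin{equation}
\dot Y=Y(G_1-nY)~,\qquad \dot A=-nYA-MG_2~,\qquad \dot\Sigma=-nYX+2M^2G_3~.
\label{eq:rge}
\end{equation}
Here $G_j=\sum_aC_az_a^j$. For the top quark $n=6$ and $C_a=(13/15,\,3,\,16/3)$. For the triplets $n=5$ and $C_a=(4/15,\,0,\,16/3)$. Define
\begin{gather}
E=\prod_a(1+b_a\tau)^{C_a/b_a}~,\qquad F=\int_0^\tau E\,d\tau'~,\qquad
\rho=\frac{nY(0)F}{1+nY(0)F}~,\nonumber\\
p=\tau G_1~,\qquad q=\tau G_2~,\qquad k=\frac{\tau E}{F}-1~.
\end{gather}
The number $\rho\in[0,1)$ is a convenient label for the Yukawa coupling. The solution of Eq.~(\ref{eq:rge}) is
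\begin{gather}
nY=\frac{\rho(k+1)}{\tau}~,\qquad A=A_0-pM-u~,\qquad \Sigma=3m_0^2+(p+q)M^2-w~,\nonumber\\
u=\rho(A_0-kM)~,\nonumber\\
w=\rho\left\{3m_0^2+\left[(k+1)p-k^2\right]M^2\right\}+\rho(1-\rho)(A_0-kM)^2~.
\label{eq:sol}
\end{gather}
To verify it, note that $\dot p=G_2$ and $\dot p+\dot q=2G_3$, so the soft RGEs become $\dot u=nYA$ and $\dot w=nYX$. These are equivalent to
\begin{align*}
\frac{d}{d\tau}\frac{u}{1-\rho}&=nY(0)E\,(A_0-pM)~,\\
\frac{d}{d\tau}\frac{w+u^2}{1-\rho}&=nY(0)E\left[3m_0^2+(p+q)M^2+(A_0-pM)^2\right]~.
\end{align*}
Both are integrated by $d(\tau E)/d\tau=E(1+p)$ and $d(\tau Ep)/d\tau=E(p+p^2+q)$.

The Higgs sector parameters follow from $u$ and $w$:
\begin{gather}
m_{H_d}^2=m_0^2+\tau\left[\tfrac32(z_2+z_2^2)+\tfrac3{10}(z_1+z_1^2)\right]M^2~,\qquad
m_{H_u}^2=m_{H_d}^2-\tfrac12w_t~,\nonumber\\
m_S^2=m_0^2-\tfrac35w_D~,\qquad A_\kappa=A_0-\tfrac95u_D~,\nonumber\\
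A_\lambda=A_0-\tau\left(3z_2+\tfrac35z_1\right)M-\tfrac12u_t-\tfrac35u_D~.
\label{eq:higgs}
\end{gather}
Differentiating Eq.~(\ref{eq:sigma}) with $\dot m_S^2=-3Y_DX_D$ and $\dot A_\kappa=-9Y_DA_D$, we obtain
\begin{equation}
\dot\sigma=\frac{3Y_D\,(X_D+3\sigma A_D)}{4\sigma+A_\kappa}~.
\label{eq:sigmadot}
\end{equation}
Including the running of $\lambda/\kappa$ and $A_\lambda$, we have
\begin{align}
L\equiv\frac{\dot\mu}{\mu}&=-\tfrac32Y_t+\tfrac32z_2+\tfrac3{10}z_1+3Y_D+\frac{\dot\sigma}{\sigma}~,\label{eq:L}\\
\dot B&=-3Y_tA_t-\left(3z_2^2+\tfrac35z_1^2\right)M-3Y_DA_D+\dot\sigma~.\label{eq:Bdot}
\end{align}
The last two terms in each of these equations are absent in the MSSM. They are the origin of our mechanism.

\section{The Condition for Super-Natural SUSY and the M-Theory Soft Terms}
\label{sec:sn}

The three conditions of Refs.~\cite{Du,LRW} require a calculable K\"ahler potential and superpotential, a single SUSY breaking $F$-term, and no mass parameter of any other origin. We assume all three. Thus we vary $M_*$ at fixed $M_{\rm GUT}$ and fixed dimensionless parameters at $M_{\rm GUT}$, and define
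\begin{equation}
\Delta_*=\frac{\partial\ln M_Z}{\partial\ln M_*}~,\qquad \Delta_{\rm EENZ}=|\Delta_*|~.
\end{equation}

For $M_*\gg M_Z$ we integrate out the heavy states, including the singlet, at $Q=M_*$. What remains is the Standard Model (SM), with $V=m^2|H|^2+\lambda_H|H|^4$. Dimensional analysis gives
\begin{equation}
m^2=M_*^2\,f(\ell)~,\qquad \ell=\ln\frac{M_*}{M_{\rm GUT}}~.
\end{equation}
Since $m^2$ is the only mass parameter of the SM, we have $M_Z=M_*\sqrt{-f}\,K$ up to corrections of relative order $M_Z^2/M_*^2$. The factor $K$ depends on $\ell$ through the SM couplings at $M_*$, and on $\ln|f|$ through the SM running. Therefore, to all loop orders,
\begin{equation}
\Delta_*=1+\epsilon-N\,\frac{\beta_H}{(-2m^2)}~,\qquad \beta_H\equiv M_*^2\,\frac{df}{d\ell}~,
\label{eq:exact}
\end{equation}
where $\epsilon=\partial\ln K/\partial\ell$ and $N=1+2\,\partial\ln K/\partial\ln|f|$. Both $\epsilon$ and $N-1$ are ordinary loop corrections, with no factor of $M_*^2/M_Z^2$. At lowest order $-2m^2$ is the squared Higgs boson mass $m_h^2$, and
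\begin{equation}
\Delta_*=1-\frac{\beta_H}{m_h^2}~.
\label{eq:lo}
\end{equation}
For the MSSM this is the content of Refs.~\cite{BS,GR}. The scaling argument of Refs.~\cite{Du,LRW} treats $f$ as a constant, and so drops the second term. That term is suppressed by a loop factor but enhanced by $M_*^2/m_h^2$. Hence a fourth condition is needed:
\begin{itemize}
\item A single-scale model has $\Delta_{\rm EENZ}\lesssim{\cal O}(1)$ if and only if $|\beta_H|\lesssim m_h^2$.
\end{itemize}

At leading-logarithmic order, $\beta_H$ is the derivative of the small eigenvalue of Eq.~(\ref{eq:matrix}) with respect to $\ln Q$, with $\sigma$ following its minimum. The reason is that all the thresholds, including the triplet mass $y_D\langle S\rangle$, move in proportion to $M_*$. First-order perturbation theory gives
\begin{equation}
\frac{dm^2}{d\tau}=s_\beta^2\,\dot m_{H_u}^2+c_\beta^2\,\dot m_{H_d}^2+2\mu^2L-2s_\beta c_\beta\,\mu\,(BL+\dot B)~.
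\label{eq:pert}
\end{equation}
We write this as $s_\beta^2M^2\,\Gamma$. From Eq.~(\ref{eq:crit}) we have $\mu\cot\beta=\xi B$ and $\cot^2\beta=\xi B^2/m_d^2$, so that
\begin{gather}
M^2\,\Gamma=\dot m_{H_u}^2-2m_{H_u}^2L-\xi BR~,\qquad
R\equiv2\dot B-2\xi BL-\frac{B\,\dot m_{H_d}^2}{m_d^2}~,\label{eq:Gamma}\\
\Delta_*=1+\frac{\alpha_G}{2\pi}\,s_\beta^2\,\frac{M^2}{m_h^2}\,\Gamma~.\label{eq:DeltaGamma}
\end{gather}
The stops make $\dot m_{H_u}^2$ large and negative. A sufficiently large $L$ can compensate for it.

We use the same M-theory soft terms~\cite{HW,Li} as Ref.~\cite{LRW}. They depend on the gravitino mass $M_*=M_{3/2}$ and on $x=(\alpha_H-\alpha_G)/(\alpha_H+\alpha_G)$, where $\alpha_H$ is the hidden sector coupling. In the DDSB scenario they can be written as
\begin{equation}
M=\frac{\sqrt3\,M_{3/2}}{1+x}~,\qquad
a\equiv-\frac{A_0}{M}=1-\frac{2x^2}{3+x}~,\qquad
\frac{m_0^2}{A_0^2}=\frac13\left[1-\frac{6x^2}{(3-2x)^2}\right]~.
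\label{eq:ddsb}
\end{equation}
The last two expressions decrease with $x$. For $0\le x\le1/2$ we therefore have
\begin{equation}
\frac67\le a\le1~,\qquad \frac{5a^2}{24}\le\frac{m_0^2}{M^2}\le\frac{a^2}{3}~.
\label{eq:box}
\end{equation}
In this whole range $A_0^2<8m_0^2$. Without the triplets, a singlet with universal soft terms and small couplings would have no vacuum expectation value at all.

\section{Phenomenological Inputs and Approximations}
\label{sec:inputs}

For the model of Eq.~(\ref{eq:W}) we place the sparticle threshold near $Q=7$ TeV, and take
\begin{equation}
\alpha_G^{-1}=22.5~,\qquad \tau=\frac15~,\qquad \rho_t=0.58~.
\label{eq:inputs}
\end{equation}
This gives $M_{\rm GUT}\simeq1.3\times10^{16}$ GeV, $(z_1,z_2,z_3)=(25/63,\,5/7,\,5/3)$ and $y_t=0.80$. The couplings $\alpha_a^{-1}=(56.7,\,31.5,\,13.5)$ agree with their SM values at this scale to about one percent. The constants in Eq.~(\ref{eq:sol}) are
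\begin{equation}
\begin{array}{c|ccccc}
&E&F&p&q&k\\\hline
t&7.1872&0.60531&2.2751&3.2964&1.3747\\
D&4.0335&0.41188&1.7989&2.9714&0.9586
\end{array}
\label{eq:constants}
\end{equation}
Simpson's rule with eight intervals reproduces both values of $F$ to four digits.

By leading order we shall mean one-loop RGEs, tree-level matching at a common threshold, and Eq.~(\ref{eq:lo}). We drop $y_b$, $y_\tau$ and the small singlet couplings from the RGEs. The neglect of $y_b$ and $y_\tau$ is accurate for $\tan\beta\lesssim10$, which covers our benchmark point. Higher orders are discussed in Section~\ref{sec:bench}.

\section{Results}
\label{sec:results}

\subsection{The NMSSM without Vector-Like Particles}

The benchmark points of Ref.~\cite{LRW} have $\lambda^2,\kappa^2<10^{-3}$. Thus $\sigma$ does not run, while $\mu$ and $B$ run as in the MSSM. These points have large $\tan\beta$, so in this subsection we keep $y_b$ and $y_\tau$.

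We insert the MSSM RGEs~\cite{MV} into Eq.~(\ref{eq:pert}), and use the critical relations $m_{H_u}^2+\mu^2=c_\beta^2m_A^2$, $m_d^2=s_\beta^2m_A^2$ and $\mu B=s_\beta c_\beta m_A^2$. The Yukawa terms combine into squares:
\begin{align}
16\pi^2\beta_H={}&6y_t^2\left[s_\beta^2(m_{\tilde Q}^2+m_{\tilde t_R}^2)+(s_\beta A_t-c_\beta\mu)^2\right]\nonumber\\
&+6y_b^2\left[c_\beta^2(m_{\tilde Q}^2+m_{\tilde b_R}^2)+(c_\beta A_b-s_\beta\mu)^2\right]\nonumber\\
&+2y_\tau^2\left[c_\beta^2(m_{\tilde L}^2+m_{\tilde\tau_R}^2)+(c_\beta A_\tau-s_\beta\mu)^2\right]
-6g_2^2\,J(M_2)-2g'^2J(M_1)~,
\label{eq:mssm}
\end{align}
where $J(M_a)=M_a^2+\mu^2+2s_\beta c_\beta\,\mu M_a-s_\beta^2c_\beta^2m_A^2$. At large $\tan\beta$ and negligible $y_{b,\tau}$, this reduces to the expression in Refs.~\cite{BS,GR}.

All five points have $\tan\beta>26$, so $J(M_a)\le1.04\,(M_a^2+\mu^2)$. At their stop masses, $y_t^2s_\beta^2\ge0.57$, $g_2^2\le0.42$ and $g'^2\le0.14$. Keeping only the first of the positive terms, we get
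\begin{equation}
\Delta_{\rm EENZ}\ \gtrsim\ \frac{3.42\,(m_{\tilde t_1}^2+m_{\tilde t_2}^2)-2.63\,(M_2^2+\mu^2)-0.30\,(M_1^2+\mu^2)}{16\pi^2m_h^2}-1~.
\label{eq:bound}
\end{equation}
Table~\ref{tab:old} evaluates this bound. It is conservative, since the omitted $A_t$ term is comparable to the stop mass term. It grows as $M_*^2$, so the heavier spectra are not super-natural.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|c|c|}
\hline\hline
Point&$m_{\tilde t_1}$&$m_{\tilde t_2}$&$M_1$&$M_2$&$\mu$&$2\sigma$&$\Delta_{\rm EENZ}\gtrsim$&$m_S^2/m_0^2$\\\hline
MDSB 1&1.923&2.377&0.596&1.119&1.895&2.295&6&$-1.2$\\
MDSB 2&2.809&3.466&0.923&1.716&2.813&3.837&14&$-1.4$\\
DDSB 1&2.556&2.998&0.773&1.442&2.188&1.516&13&$0.17$\\
DDSB 2&4.625&5.403&1.502&2.760&3.867&3.263&43&$0.01$\\
DDSB 3&5.515&6.446&1.830&3.346&4.582&4.083&61&$-0.04$\\
\hline\hline
\end{tabular}
\caption{The benchmark points of Ref.~\cite{LRW}, with masses in TeV. We identify $M_1$, $M_2$, $\mu$ and $2\sigma$ with the published masses of the bino, the two charginos and the singlino. The last two columns are derived here, using also the published $m_h$, $m_0$ and $A_0$.}
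\label{tab:old}
\end{table}

There is a second problem. In Ref.~\cite{LRW}, $m_S^2$ is an output, traded for $\tan\beta$. It can be recovered from Eq.~(\ref{eq:sigma}) as $m_S^2=-\sigma(2\sigma+A_0)$, since the singlet parameters hardly run. As a check on our identification of the singlino, $\sqrt{-3A_0\sigma}$ reproduces the published mass $m_{A_2}$ to $0.1\%$ at all five points. The last column of Table~\ref{tab:old} shows that none of them satisfies the M-theory relation $m_S^2=m_0^2$.

We have not repeated the numerical tests reported in Refs.~\cite{Leggett,Du}. Such tests are delicate for multi-TeV spectra, since a drift of $10^{-3}$ in $\mu/M_{1/2}$ can change $M_Z$ by a factor of order one.

\subsection{Dilaton Dominant SUSY Breaking with Vector-Like Particles}
\label{sec:main}

We now prove our main result.

\medskip\noindent
{\it Consider the model of Eq.~(\ref{eq:W}) at leading order, with the inputs of Eq.~(\ref{eq:inputs}) and the fully universal soft terms of Eq.~(\ref{eq:ddsb}). For every $x\in[0,1/2]$ and every sufficiently small ratio $M_Z/M$, one can choose $y_D$ and $\lambda/\kappa$ so that the singlet is at the absolute minimum of its potential, the EW symmetry is broken with this ratio, and $\Delta_*=1$. If $M/m_h\ge20$, one can instead have $\Delta_*=0$.}
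\medskip

The idea is to show that $\Gamma$ has opposite signs at the two ends of an interval of $y_D$ on which the vacuum varies continuously. We set $M=1$. From now on $\rho,p,q,k,u,w$ without a subscript refer to the triplets.

\paragraph{(I) The top sector.}
Eqs.~(\ref{eq:sol}), (\ref{eq:higgs}) and (\ref{eq:constants}) give $3Y_t=3.4434$ and
\begin{align}
-m_{H_u}^2&=0.8483+0.3349\,a+0.1218\,a^2-0.13\,m_0^2~,& m_{H_d}^2&=0.4006+m_0^2~,\nonumber\\
X_t&=5.2575+0.5716\,a-0.0672\,a^2+1.26\,m_0^2~,& -A_t&=1.4778+0.42\,a~.
\end{align}
Also $\dot m_{H_d}^2=3z_2^3+\frac35z_1^3=1.131$ and $\dot m_{H_u}^2=-3Y_tX_t+\dot m_{H_d}^2$. These expressions are monotonic in $a\in[6/7,1]$ and in $m_0^2\in[15/98,1/3]$. Hence
\begin{equation}
1.18\le-m_{H_u}^2\le1.286~,\qquad 19.15\le-\dot m_{H_u}^2\le20.16~.
\label{eq:topbounds}
\end{equation}
Since $A_D<0$, Eqs.~(\ref{eq:higgs}), (\ref{eq:L}) and (\ref{eq:Bdot}) become
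\begin{gather}
B=\sigma+\frac{A_\kappa}{3}-B_0~,\qquad B_0=0.0775+0.3767\,a\in[0.400,\,0.455]~,\nonumber\\
L=-0.531+3Y_D+\frac{\dot\sigma}{\sigma}~,\qquad \dot B\ge4.70+\dot\sigma~.
\label{eq:BL}
\end{gather}

\paragraph{(II) The interval.}
We have $Y_D=(1+k)\rho$ and $|u|=\rho(a+k)$, with
\begin{equation}
A_\kappa=-a+\tfrac95|u|~,\qquad |A_D|=a+p-|u|~.
\end{equation}
Thus $A_\kappa$ is negative for $\rho<\rho_2\equiv5a/[9(a+k)]$, and vanishes at $\rho_2$. The quantity $A_\kappa^2-9m_S^2$ is negative at $\rho=0$ by Eq.~(\ref{eq:box}). It is positive at $\rho_2$, by Eq.~(\ref{eq:sigma2}) below. Let $\rho_1$ be its largest zero in $(0,\rho_2)$.

For $\rho_1<\rho<\rho_2$, Eq.~(\ref{eq:sigma}) gives the absolute minimum of the singlet potential. On the closed interval, $\sigma$ and $4\sigma+A_\kappa$ are strictly positive, and Eq.~(\ref{eq:crit}) has a unique positive root. Therefore $\Gamma$ is continuous on $[\rho_1,\rho_2]$.

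\paragraph{(III) The lower end.}
At $\rho_1$ we have $\sigma=4\sigma+A_\kappa=|A_\kappa|/3$, so Eq.~(\ref{eq:sigmadot}) gives
\begin{equation}
\frac{\dot\sigma}{\sigma}=\frac{27\,Y_D}{A_\kappa^2}\Big[\Sigma_D+|A_D|\big(|A_D|-|A_\kappa|\big)\Big]~.
\end{equation}
Here $m_S^2>0$, so $w<\frac53m_0^2$ and $\Sigma_D\ge p+q+\frac43m_0^2>4.97$. From $0\le|u|\le5a/9$ we get $|A_D|\ge p+4a/9>2.179$ and $|A_D|-|A_\kappa|\ge p$. Thus the square bracket exceeds $8.88$.

Next, Eq.~(\ref{eq:box}) gives $\frac35w=m_0^2-A_\kappa^2/9\ge7a^2/72$, while Eq.~(\ref{eq:sol}) gives $w\le7.441\,\rho$. Hence $\rho_1\ge0.0217\,a^2$. Using $A_\kappa^2\le a^2$, we find
\begin{equation}
\frac{\dot\sigma}{\sigma}\ge27\times1.958\times0.0217\times8.88>10.18~,\qquad L>9.64~.
\end{equation}
Moreover $B=-B_0<0$ and $\dot B>0$, so $R>0$ and the last term in Eq.~(\ref{eq:Gamma}) is positive. Therefore
\begin{equation}
\Gamma(\rho_1)>-20.16+2\times1.18\times9.64>2.5~.
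\end{equation}

\paragraph{(IV) The upper end.}
At $\rho_2$ we have $|u|=5a/9$, $|A_D|=p+4a/9<2.244$, and
\begin{equation}
3Y_D=\frac{5a(1+k)}{3(a+k)}\in[1.540,\,1.667]~.
\end{equation}
Substituting into Eq.~(\ref{eq:sol}), we obtain
\begin{equation}
2\sigma^2=-m_S^2=\frac35\,pY_D+\frac{4a^2}{27}+\frac{k}{a+k}\left(\frac{a^2}{3}-m_0^2\right)~.
\label{eq:sigma2}
\end{equation}
The last bracket lies between $0$ and $a^2/8$. It follows that $0.663\le2\sigma^2\le0.815$, so $0.575\le\sigma\le0.639$. It also follows that
\begin{equation}
\frac{2\sigma^2}{3Y_D}\ge\frac p5+\frac{4a(a+k)}{45(1+k)}>0.430~.
\end{equation}
Since $w=\frac53(2\sigma^2+m_0^2)$, the numerator in Eq.~(\ref{eq:sigmadot}) contains
\begin{equation}
X_D+3\sigma A_D=p+q+\tfrac43m_0^2-\tfrac{10}3\sigma^2+|A_D|\big(|A_D|-3\sigma\big)~.
\end{equation}
This is positive, and at most $4.771+0.445-1.105+2.244\times0.519<5.28$. Thus $\dot\sigma>0$, and
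\begin{equation}
L<-0.531+1.667+\frac{5.28}{2\times0.430}<7.28~.
\end{equation}
From Eq.~(\ref{eq:BL}) we have $0.12\le B\le0.24$ and $\dot B>4.70$. With $\xi<1$ and $m_d^2>1.18$, we get $R>9.4-3.5-0.3>0$. The last term in Eq.~(\ref{eq:Gamma}) is now negative, and
\begin{equation}
\Gamma(\rho_2)<-19.15+2\times1.286\times7.28<-0.4~.
\end{equation}

\paragraph{(V) The solution.}
By continuity, $\Gamma$ takes every value in $[-0.4,\,2.5]$ at interior points of $[\rho_1,\rho_2]$. A zero of $\Gamma$ gives $\Delta_*=1$. At $\rho_2$ we have $\cot^2\beta=\xi B^2/m_d^2<0.05$, so Eq.~(\ref{eq:DeltaGamma}) gives $\Delta_*<0$ there if $M/m_h\ge20$. Since $\Delta_*>1$ at $\rho_1$, the value $\Delta_*=0$ is then attained as well.

Finally, $\lambda/\kappa$ enters neither $\sigma$ nor $B$, so it can be used to set $\mu$ freely. At the critical point,
\begin{equation}
\frac{\partial m^2}{\partial\ln\mu}=2s_\beta^2\left(-m_{H_u}^2+\xi^2B^2\right)>0~.
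\label{eq:dmu}
\end{equation}
Taking $\mu^2$ slightly below its critical value therefore produces any small negative $m^2$. This changes $\Gamma$ only at order $m_h^2/M^2$, which is compensated by a small shift of $\rho$. This completes the proof.

\subsection{The Benchmark Point and Dark Matter}
\label{sec:bench}

We choose $x=1/2$, that is, $\alpha_H=3\alpha_G$. Then $a=6/7$, $m_0^2=15/98$, $m_{H_u}^2=-1.205$, $m_{H_d}^2=0.554$ and $\dot m_{H_u}^2=-19.15$. Table~\ref{tab:gamma} lists the values of the above formulas for several $\rho$. The function $\Gamma$ vanishes at $\rho\simeq0.061$, where
\begin{equation}
y_D\simeq0.26~,\qquad |\lambda/\kappa|\simeq2.7~,\qquad \tan\beta\simeq7.8~.
\end{equation}
Note that $\tan\beta$ is an output here, because $m_S^2$ is not free.

\begin{table}[ht]
\centering
\begin{tabular}{|cc|cccccc|cc|c|}
\hline\hline
$\rho$&$y_D$&$m_S^2$&$A_\kappa$&$\sigma$&$B$&$\mu^2$&$\tan\beta$&$L$&$\dot B$&$\Gamma$\\\hline
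0.03&0.181&$0.040$&$-0.759$&0.316&$-0.338$&1.285&4.8&10.01&8.43&$10.13$\\
0.05&0.234&$-0.033$&$-0.694$&0.389&$-0.243$&1.246&6.6&7.21&8.35&$1.46$\\
0.06&0.256&$-0.069$&$-0.661$&0.414&$-0.207$&1.235&7.8&6.84&8.51&$0.07$\\
0.07&0.277&$-0.104$&$-0.628$&0.434&$-0.175$&1.226&9.2&6.63&8.67&$-0.88$\\
0.25&0.523&$-0.677$&$-0.040$&0.592&$0.178$&1.227&9.0&6.03&10.96&$-7.11$\\
\hline\hline
\end{tabular}
\caption{The DDSB scenario with vector-like particles at $x=1/2$, in units of $M_{1/2}$.}
\label{tab:gamma}
\end{table}

For $M=5$ TeV, Eq.~(\ref{eq:DeltaGamma}) becomes $\Delta_*\simeq1+11.1\,\Gamma$. Thus $\Delta_{\rm EENZ}\lesssim10$ holds for $y_D$ between about $0.24$ and $0.28$. If we delete the $Y_D$ and $\dot\sigma$ terms from $L$ and $\dot B$ and keep the same spectrum, we get $\Gamma=-19.09$, or $\Delta_{\rm EENZ}\simeq210$. Eq.~(\ref{eq:mssm}) with $y_{b,\tau}=0$ gives the same number, which checks Eq.~(\ref{eq:Gamma}).

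We have not computed the higher-order corrections to $\Gamma$. They include the two-loop running and the separation of the triplet and stop thresholds, and we expect them to be of order ten percent of $|\dot m_{H_u}^2|$. They will move the solution. However, Eq.~(\ref{eq:exact}) holds to all orders, and the argument needs only a change of sign. By the first and last rows of Table~\ref{tab:gamma}, the solution survives any continuous correction to $\Gamma$ of size less than 7, which is $36\%$ of $|\dot m_{H_u}^2|$.

\begin{table}[ht]
\centering
\begin{tabular}{|lc|lc|}
\hline\hline
gravitino&4.3&stops&5.9, 7.6\\
bino&2.0&first two generation squarks&8.0--8.5\\
wino&3.6&sleptons&2.7, 3.7\\
gluino&8.3&heavy Higgs doublet&6.7\\
higgsinos&5.6&singlet scalar, pseudoscalar&3.2, 4.5\\
singlino&4.1&$H'_{u,d}$ scalars&3.2, 4.4\\
$H'_{u,d}$ fermions&1.08&$D,\overline D$&70\\
\hline\hline
\end{tabular}
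\caption{Leading-order running masses in TeV for $x=1/2$, $M_{1/2}=5$ TeV, $y_D\simeq0.26$, $|\lambda|=0.02$ and $|\lambda'|\simeq0.004$.}
\label{tab:spec}
\end{table}

The spectrum is given in Table~\ref{tab:spec}. It lies well above the LHC limits. The SM quartic coupling at the threshold can be estimated from the usual matching condition~\cite{BGSS}, together with singlet exchange:
\begin{equation}
\lambda_H\simeq\frac{g_2^2+g'^2}{8}\cos^22\beta
+\frac{3y_t^4s_\beta^4}{16\pi^2}\left(r-\frac{r^2}{12}\right)
-\frac{\lambda^2\mu^2}{\sigma(4\sigma+A_\kappa)}
\simeq0.062+0.010-0.001~.
\end{equation}
Here $r=(A_t-\mu\cot\beta)^2/(m_{\tilde Q}m_{\tilde t_R})\simeq1.6$. A 125 GeV Higgs boson requires $\lambda_H\simeq0.07$ at this scale~\cite{Buttazzo}. So the point is compatible with the Higgs boson mass at the accuracy of this estimate.

The fermions in $H'_{u,d}$ are odd under $R$-parity and have the Dirac mass $\mu'=|\lambda'\langle S\rangle|$. The coupling $\lambda'$ does not enter $\Gamma$ at leading order, so $\mu'$ can be chosen freely. A nearly pure fermion doublet has the observed thermal relic density at a mass of $1.08\pm0.02$ TeV~\cite{Bottaro}. With this choice it is the lightest sparticle. The next one, the bino, is too heavy to coannihilate with it, and no scalar lies near $2\mu'$. Hence the result of Ref.~\cite{Bottaro} applies, and $\Omega h^2\simeq0.12$.

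The two neutral states must be split to avoid elastic $Z$ exchange. The coupling $\lambda''$ does this. It gives $\tilde H_u'$ a Higgs--gaugino coupling equal to $\theta$ times that of an ordinary higgsino, with $\theta={\cal O}(\lambda''/\lambda)$. At second order in the mixing with the gauginos, the splitting is
\begin{equation}
\delta\simeq\theta^2M_Z^2\left(\frac{\sin^2\theta_W\,M_1}{M_1^2-\mu'^2}+\frac{\cos^2\theta_W\,M_2}{M_2^2-\mu'^2}\right)\simeq3\,\theta^2~{\rm GeV}~.
\end{equation}
For $\theta=0.03$ we get $\delta\simeq3$ MeV. This exceeds the lower bound of about $0.6$ MeV from solar capture~\cite{Solar}, and is more than three orders of magnitude below the upper limit from Higgs exchange quoted in Ref.~\cite{Bottaro}. The effect on $\Gamma$ is of relative order $\theta^2$, and is absorbed in $y_D$.

\section{Discussions and Conclusion}
\label{sec:concl}

A single mass parameter does not by itself make SUSY super-natural. The Higgs mass parameter must also be stationary in units of that parameter, and the M-theory inspired NMSSM of Ref.~\cite{LRW} does not have this property. We showed that one vector-like ${\bf5}+\overline{\bf5}$ pair coupled to the singlet can supply it. In the DDSB scenario we proved, at leading order, that $\Delta_{\rm EENZ}=1$ and $\Delta_{\rm EENZ}=0$ are attained for every $0\le x\le1/2$. The same fields allow the singlet to obey the M-theory boundary condition, and they provide thermal DM. The benchmark point predicts a 1.1 TeV doublet, which gamma-ray searches and a multi-TeV muon collider can test.

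The result has the following limits.
\begin{itemize}
\item The cancellation is not enforced by a symmetry. It fixes $y_D$ to several percent for $\Delta_{\rm EENZ}\lesssim10$, and to about one percent for $\Delta_{\rm EENZ}\lesssim1$. It makes $M_Z/M_*$ stationary rather than constant.
\item As in all the work on super-natural SUSY, the dimensionless couplings are regarded as given. The sensitivity to them remains large. At the benchmark point, Eq.~(\ref{eq:dmu}) gives $|\partial\ln M_Z/\partial\ln\lambda|\simeq4\times10^3$. We have not derived the couplings from a compactification.
\item We treated the singlet minimum and the EW minimum only. Dilaton dominant soft terms are known to produce distant charge and color breaking minima~\cite{CLM}, so the vacuum may be metastable.
\item We claim no analogous solution for the MDSB scenario. The Higgs boson mass was only estimated, and a precise spectrum would need two-loop running and full threshold corrections.
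\end{itemize}

\end{document}
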